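\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Royals, Rivals and Traders: Incentives and Efficiency in Two-sided Matching without Gender-Neutrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all group strategy-proof and efficient mechanisms for matching $n$ men with $n$ women. Bade and Root (2023) did so under the further axiom of gender-neutrality, which we drop. Every such mechanism forms couples in rounds. In each round either a royal couple chooses, or one side trades rights over the other. A right is held by an owner, by a broker, or by two rivals between whom the person concerned decides. The last three couples may instead be matched by a braid, and the last two are matched by a vote. Four conditions describe exactly how rights may change between rounds, including when control may pass to the other side. The main step shows that, with at least three couples, every such mechanism has a royal couple or is led by one of the sides.
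\end{abstract}

\section{Introduction}

In the marriage market of \citet{GS}, $n$ men and $n$ women rank one another and all of them must be matched. \citet{Roth} proved that no stable mechanism for this market is strategy-proof. A designer who can enforce the outcome may therefore give up stability and ask for efficiency and group strategy-proofness instead. Which mechanisms can she use?

Several families are known. She can treat the women as houses and use a house allocation mechanism. These were characterized by \citet{PU} and \citet{Bade}, who add brokers and braids to the ownership structures of \citet{SS} and \citet{Papai}. She can use the royalty mechanisms of \citet{BR}, in which one man and one woman choose in each round. Bade and Root prove that there is no other option if the mechanism and all its continuations must be gender-neutral. She can also use the serial pair dictatorship of \citet{KS}, in which two men choose at a time and a woman wanted by both decides between them. For general constraints, \citet{RA} describe group strategy-proofness through two-agent marginal mechanisms. They name two-sided matching as a problem for which an explicit characterization is outstanding.

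We give that characterization, in the model of Bade and Root and for every $n$. A mechanism is group strategy-proof and efficient if and only if it follows a ``constitution'', which assigns a regime to each set of couples that may already have formed. While at least four couples remain, the regime is either royal or a trading regime for one side. The regimes can be mixed in ways that none of the known families allows. For instance, trade among the men can end with the last owner becoming a king, after which the women take control.

The house allocation theorems do not yield this result. If we fix the women's reports, the men face a group strategy-proof mechanism that need not be efficient for them, since women may veto their trades. We must first show that, in the absence of a royal couple, one fixed side is in control at the start. We prove this directly for three couples and extend it by comparing overlapping three-couple submarkets. We then identify that side's rights by studying profiles at which all its members have the same first choice. This device is due to Pycia and \"Unver, but here the ``houses'' have preferences that can affect who gets them.

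Section \ref{s:prelim} gives the model, Section \ref{s:results} states the results, and Section \ref{s:axioms} discusses the axioms. The main proofs are in the appendix. Roth's impossibility theorem is the only result we use without proof.

\section{Preliminaries}\label{s:prelim}

There is a set $M$ of $n$ men and a set $W$ of $n$ women. A \textbf{submatching} is a set of disjoint \textbf{couples} $mw$, each made of a man and a woman. A \textbf{matching} $\mu$ is a submatching that covers everyone, and $\mu(i)$ is the partner of $i$. A \textbf{profile} $P$ gives each agent a strict ranking of the other side. We write $i:x,y$ for a report with $x$ first and $y$ second, and say that $i$ \textbf{tops} $x$. A \textbf{swap} $(\alpha,\beta)$ changes a report that has $\alpha$ immediately above $\beta$ by interchanging the two.

A \textbf{mechanism} $f$ maps profiles to matchings. It is \textbf{group strategy-proof} if no coalition can, by misreporting, make all its members weakly and one strictly better off. It is \textbf{efficient} if $f(P)$ is never Pareto dominated, where the preferences of both sides count. It is \textbf{monotonic} if $f(P)=\mu$ implies $f(P')=\mu$ whenever, for each $i$, everyone ranked above $\mu(i)$ in $P'_i$ is ranked above $\mu(i)$ in $P_i$. The next lemma is standard \citep{Papai,Tak,RA}, and we often use it without mention.

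\begin{lemma}\label{l:swap}
The following are equivalent: (i) $f$ is group strategy-proof; (ii) whenever an agent's swap $(\alpha,\beta)$ changes the outcome, that agent's partner changes from $\alpha$ to $\beta$; (iii) $f$ is monotonic. Such a mechanism is efficient if and only if it is onto.
\end{lemma}

\begin{proof}
Assume (i). If a swap by $k$ changed the partner of $i$ but not that of $k$, then $\{i,k\}$ would gain in one direction. So $k$'s partner changes, and strategy-proofness gives (ii). A change as in the definition of monotonicity is a sequence of swaps that never lower the agent's partner, so (ii) implies (iii). Assume (iii), and suppose a coalition moves the outcome from $\mu$ to $\mu'$ with no member losing. Let each member $i$ report $\mu'(i)$ first and, if different, $\mu(i)$ second. The outcome must be both $\mu$ and $\mu'$, which gives (i). The last claim follows from unanimous profiles and deviations by the grand coalition.
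\end{proof}

For a submatching $\nu$, define the \textbf{submechanism} $f^\nu$ for the remaining agents as follows. Let the couples of $\nu$ top each other, let the remaining agents rank the agents of $\nu$ last, and apply $f$.

\begin{lemma}\label{l:sub}
If $f$ is group strategy-proof and efficient, then $f^\nu$ is well defined and has both properties. If $\nu\subseteq f(P)$, then $f(P)=\nu\cup f^\nu(P)$, where $P$ is restricted to the remaining agents. In particular $(f^\nu)^\sigma=f^{\nu\cup\sigma}$.
\end{lemma}

\begin{proof}
At the defining profile, a matching that does not contain $\nu$ is dominated: form $\nu$, keep the couples disjoint from it, and match the others arbitrarily. Monotonicity gives the formula, and shows that $f^\nu$ is well defined and monotonic. It is onto because $f$ is.
\end{proof}

The \textbf{option set} $O_i(P)$ consists of the partners that $i$ can get by changing only his or her own report. We say that $i$ \textbf{takes} $x$ when $i$ tops an option $x$. The resulting matching does not depend on the rest of $i$'s report. Agent $i$ is \textbf{full} at $P$ if $O_i(P)$ is the whole other side.

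\section{Results and Approach}\label{s:results}

Suppose $r$ couples remain to be formed. A \textbf{regime} specifies, for each profile of the remaining agents, one or more available \textbf{moves}. A move is a nonempty submatching of those agents. The regime also specifies who \textbf{owns} whom. Nobody owns anyone except as stated below. If $r=1$, the last two agents own each other and are matched. Otherwise there are four kinds of regime.

\medskip\noindent\textbf{Vote ($r=2$).} Each agent votes for the preferred one of the two matchings. The move is chosen by any rule that respects unanimity and under which extra votes never hurt a matching. Agent $i$ owns $j$ if $i$'s vote suffices to elect the matching that joins them.

\medskip\noindent\textbf{Royal ($r\ge3$).} One man is king and one woman is queen. The others are commoners. If the royals are \emph{matched by default}, they own each other. The move matches them together if either tops the other, and otherwise gives both their first choices. If they are \emph{unmatched by default}, each owns all commoners of the other side. Matching a royal with a commoner whom that royal tops is then an available move. If the royals top each other, the move matches them together.

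\medskip\noindent\textbf{Trading by the men ($r\ge3$).} Rights take one of three forms.
\begin{itemize}
\item Each woman is owned by a man.
\item One woman is \emph{brokered} by a man who owns nobody. Each other woman is owned by a man, and there are at least two owners.
\item Two men are \emph{rivals}. At least one woman is \emph{contested}, and each uncontested woman is owned by a rival.
\end{itemize}
Each woman points to her owner or broker or, if contested, to the rival she prefers. Each man points to his favorite woman, except that a broker skips the woman he brokers. Each cycle is an available move, which matches its men with the women they point to.

\medskip\noindent\textbf{Braid of the men ($r=3$).} Label the men and the women by the integers modulo $3$. Man $i$ leans \emph{forward} if he prefers woman $i+1$ to woman $i-1$, and \emph{backward} otherwise. The move is
\begin{itemize}
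\item $j\mapsto j+1$, if some man $i$ tops woman $i+1$ and man $i+1$ leans forward;
\item $j\mapsto j-1$, if some man $i$ tops woman $i-1$ and man $i-1$ leans backward;
\item the identity, if each man $i$ tops woman $i$;
\item otherwise the transposition $\tau_i$ that fixes $i$, for the unique $i$ such that man $i+1$ leans forward and man $i-1$ leans backward.
\end{itemize}
Trading by the women and braids of the women are defined symmetrically.

\begin{definition}
A \textbf{constitution} assigns a regime to each incomplete member of a set of submatchings that contains $\emptyset$ and is closed under moves. For every move $\sigma$ that can be available at $\nu$, the following conditions must hold, as must their counterparts with the sides reversed.
\begin{itemize}
\item[(C1)] If $i$ owns $j$ at $\nu$ and $\sigma$ matches neither, then $i$ owns $j$ at $\nu\cup\sigma$.
\item[(C2)] If $\sigma$ matches exactly one rival, then at $\nu\cup\sigma$ the other owns all remaining women who were contested at $\nu$. If the departing rival's partner was contested, the other rival owns all remaining women.
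\item[(C3)] Suppose $c$ brokers $w$ and $a$ owns $z$ at $\nu$, and $\sigma$ matches none of them. Then either $c$ brokers $w$ at $\nu\cup\sigma$, or $a$ owns $w$ at $\nu\cup\sigma$ and $c$ owns $z$ at $\nu\cup\sigma\cup\{aw\}$.
\item[(C4)] Suppose $\sigma$ leaves two men and two women, and each of these men owned one of these women at $\nu$. Then the vote at $\nu\cup\sigma$ lets the men exchange whenever both wish to.
\end{itemize}
The \textbf{constitutional mechanism} starts at $\emptyset$ and makes available moves until everyone is matched.
\end{definition}

We show in Appendix \ref{a:suff} that the order of moves does not matter. Conditions (C1) and (C3) adapt the persistence requirements of \citet{Papai} and \citet{PU}.

\begin{theorem}\label{t:main}
For every $n$, a two-sided matching mechanism is group strategy-proof and efficient if and only if it is a constitutional mechanism.
\end{theorem}

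\begin{example}
Let $n\ge4$, let $a$ own $w$, and let $b$ own all other women. If $b$ leaves with a woman he owns, then $a$ and $w$ may become royals who are matched by default, since this respects (C1). Once the royals have left, the women may trade. They may not trade immediately after $b$ leaves, because $a$ would lose his right to $w$.
\end{example}

Call $f$ \textbf{royal} if there are a king, a queen and a default such that the two royals' partners are always determined as follows. They marry if at least one tops the other (matched by default), or if both do (unmatched by default). Otherwise each gets his or her favorite commoner. Call $f$ \textbf{led by men} if, whenever all men top the same woman, the man who gets her is full. Define \textbf{led by women} likewise. The key to Theorem \ref{t:main} is the following.

\begin{theorem}\label{t:tri}
For $n\ge3$, a group strategy-proof and efficient mechanism has exactly one of three properties: it is royal, it is led by men, or it is led by women.
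\end{theorem}

The argument runs as follows. If a man and a woman behave as royals for a single profile of the other agents, they do so for all such profiles (Appendix \ref{a:royal}). If $f$ is led by men, we ask whose report can change the winner of a woman whom all men top. The answer is nobody's, her own, or that of one fixed man, and she is accordingly owned, contested or brokered (Appendix \ref{a:led}). Appendix \ref{a:tri} shows that there is no further case. Applying these results to each submechanism produces the constitution (Appendix \ref{a:main}).

\section{The axioms}\label{s:axioms}

Neither axiom can be dropped when $n\ge3$. A constant mechanism is group strategy-proof but inefficient. Deferred acceptance is efficient but manipulable. Nor can group strategy-proofness be weakened to strategy-proofness. Let a dictator's second choice determine the order in which the other men pick. This mechanism is strategy-proof and efficient, but it violates Lemma \ref{l:swap}(ii). We do not classify that larger class.

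\subsection{The role of gender-neutrality}

A much weaker requirement than symmetry already forces a royal couple.

\begin{corollary}
Let $n\ge3$. A group strategy-proof and efficient mechanism is royal if and only if there is a profile at which no man gets his first choice and a profile at which no woman gets hers.
\end{corollary}

\begin{proof}
When the men trade or braid, every move gives some man his first choice, and likewise for the women. So the two profiles force the first regime to be royal. Conversely, suppose $f$ is royal. If the royals are matched by default, let the queen top the king, the king top a commoner, and the other men top the queen. If they are unmatched by default, let the queen top a commoner $b$, who tops a commoner $z$. Let the other men top the queen, with the king ranking $z$ second. In both cases no man gets his first choice. The argument for women is symmetric.
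\end{proof}

A mechanism that is invariant under a relabeling which exchanges the sides is led by men if and only if it is led by women. By Theorem \ref{t:tri} it is royal. Applying this to each continuation recovers the main theorem of \citet{BR}.

\appendix

\section{Constitutional mechanisms are efficient and group strategy-proof}\label{a:suff}

We argue by induction on the number of couples remaining at $\nu$. In every regime, an agent who owns and tops $j$ can be matched with $j$ in the next move, either alone or as part of the final vote.

\emph{The order of moves is irrelevant.} Two moves $\sigma\ne\tau$ can both be available only under trading or under royals who are unmatched by default, and they are then disjoint. It suffices to show that after $\sigma$ the algorithm can reach $\nu\cup\sigma\cup\tau$, or its unique completion if at most one couple is left over. If $\tau$ is a single couple, this follows from (C1) and (C2). That case covers royals and rivals. If $\tau$ is a cycle of several owners, they keep their rights. The next regime is then either trading by their side, where $\tau$ is still a cycle, or a vote, where (C4) applies. Finally, suppose $\tau$ contains the broker $c$ of $w$. If he remains her broker, $\tau$ is still a cycle. Otherwise, by (C3), each owner in $\tau$ now owns $w$. So there is only one, and $\tau=\{aw,cz\}$. By (C3) the algorithm can form $aw$ and then $cz$.

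\emph{Group strategy-proofness.} Votes are monotonic. A braid chooses $\tau_i$ exactly when man $i$ tops woman $i$, man $i+1$ leans forward, man $i-1$ leans backward, and at least one of the last two tops his partner in $\tau_i$. This condition and those for the other three matchings are preserved by monotonic changes, so braids are monotonic.

For the other regimes we check Lemma \ref{l:swap}(ii) for a swap $(\alpha,\beta)$ by $k$. If some move is available both before and after the swap, we use induction. Suppose there is none. In a royal regime, $k$ is then a royal whose first choice changes from $\alpha$ to $\beta$ and who gets it both times. Under trading by the men, $k$'s pointer changes and $k$ lies on a cycle both times. If $k$ is a man, he gets $\alpha$ and then $\beta$. The same holds if $k$ is a contested woman and both rivals point to her. In the remaining case one rival $a$ points to $k$, and the other rival $b$ points to some $y\ne k$. When $k$ points to $b$, the move is $\{ak,by\}$. When she points to $a$, the move is $\{ak\}$, after which $b$ takes $y$ by (C2). So the outcome does not change.

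\emph{Efficiency.} If all agents top their partners in $\mu$, every available move is contained in $\mu$. (A broker lies on a cycle only if another man tops the brokered woman.) So the mechanism is onto. \qed

\section{Option sets and royal couples}\label{a:royal}

From now on $f$ is group strategy-proof and efficient. Until Appendix \ref{a:main} we assume $n\ge3$.

\begin{lemma}\label{l:loss}
Suppose a swap $(\alpha,\beta)$ by $k$ costs another agent $i$ an option. Then, whatever $i$ reports, $k$ gets $\beta$ after the swap and gets $\alpha$ or $\beta$ before it.
\end{lemma}

\begin{proof}
Let $x$ be the lost option and $x'$ any option after the swap. If $i$ reports $x,x'$, the swap changes the outcome. So $k$ gets $\beta$ when $i$ takes $x'$. Lemma \ref{l:swap}(ii) gives the rest.
\end{proof}

A \textbf{marginal} of $(i,k)$ is obtained by fixing all other reports. We write $X$ and $Y$ for the sets of partners that $i$ and $k$, respectively, get at some pair of reports. The next lemma is a form of the local dictatorship property of \citet{RA}.

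\begin{lemma}\label{l:two}
If $i$ misses his or her favorite element of $X$, then $O_k=Y$. Consequently, a full agent stays full when another agent moves a non-option to the top.
\end{lemma}

\begin{proof}
Let $x$ be that favorite and suppose $y\in Y\setminus O_k$. Moving $y$ and then $x$ to the top changes nothing, so both agents miss their first choices. Hence $(x,y)$ is unattainable. Choose attainable pairs $(x,y')$ and $(x',y)$. If $k$ reports $y,y'$, then $k$ still misses $y$, so group strategy-proofness forces $(x,y')$. This remains the outcome when $i$ reports $x,x'$. Making the two changes in the other order gives $(x',y)$, a contradiction.

For the second claim, let $k$ be full and let $i$ top a non-option $x$. If $x\in X$, apply the first claim. Otherwise the change affects no outcome in the marginal.
\end{proof}

\begin{lemma}\label{l:royal}
Suppose that in some marginal of a man $a$ and a woman $w$, each is full for some report of the other. Then $f$ is royal. The hypothesis holds if $X=W$, $Y=M$, and each of the two sometimes misses his or her first choice.
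\end{lemma}

\begin{proof}
The last sentence follows from Lemma \ref{l:two}. Under the hypothesis, $X=W$ and $Y=M$. An attainable pair of first choices $(x,y)$ is chosen. If $(x,y)$ is unattainable, exactly one agent gets his or her first choice, by Lemma \ref{l:two}. Say $a$ does. Then $x$ is \emph{secure} for $a$: he gets her whatever $w$ reports. Indeed, if he missed $x$ while $w$ got $y'$, the report $w:y,y'$ would make both miss.

The pairs $(w,m)$ with $m\ne a$ and $(z,a)$ with $z\ne w$ are unattainable. If all partners were secure for one agent, the other would never be full. So either $a$ and $w$ are secure for each other and no commoner is secure, or all commoners are secure and neither royal is. In both cases every pair of commoners is attainable. The marginal thus follows the matched-by-default or the unmatched-by-default rule.

Say that $a$ \emph{names} a commoner $z$ if he tops $z$ under the first rule, or reports $w,z$ under the second. Then $w$ is full, and $a$ gets $z$ whenever $w$ takes a commoner. Define naming for $w$ likewise. Consider a swap $(\alpha,\beta)$ by a third agent, say a man $b$. Choose $z\in\{\alpha,\beta\}\setminus\{w\}$ and a man $m\ne a,b$. Put $y=m$ if $w\in\{\alpha,\beta\}$, and $y=b$ otherwise. When $a$ gets $z$ and $w$ gets $y$, man $b$ gets neither $\alpha$ nor $\beta$. By Lemma \ref{l:loss}, after the swap $w$ is still full when $a$ names $z$, and $a$ is still full when $w$ names $y$. So the new marginal follows one of the two rules. It follows the same rule, since a naming report for one rule does not leave the other royal full under the other rule. Swaps connect all marginals of $(a,w)$, so $f$ is royal.
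\end{proof}

The three properties in Theorem \ref{t:tri} are mutually exclusive. In a royal mechanism, let all men top the queen, and let her top the king (matched by default) or a commoner (unmatched by default). Her partner is not full, so $f$ is not led by men, and likewise not by women. If $f$ were led by both sides, a man and a woman would be full at the same profile, and $f$ would be royal.

\section{Mechanisms led by one side}\label{a:led}

Throughout this section $f$ is led by men. Say that $i$ \textbf{owns} $j$ in $f$ if $i$ gets $j$ whenever $i$ tops $j$. Let $C_w$, $C_{wz}$ and $C_{wzz'}$ be the sets of profiles at which every man's report begins with the listed women. At a profile in $C_w$, the \textbf{winner} is the man who gets $w$. A \textbf{pivot from $a$ to $b$} is a swap $P\to P'$ within $C_w$ that changes the winner from $a$ to $b$.

\subsection{Pivots and contests}

\begin{lemma}\label{l:pivot}
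A pivot $P\to P'$ from $a$ to $b$ is of one of two kinds.
\begin{itemize}
\item[(a)] It is the swap $(a,b)$ of $w$. At both $P$ and $P'$, each of $a,b$ can take any $z\ne w$, and the other then gets $w$. The swap remains a pivot from $a$ to $b$ for all reports of the other agents in $C_w$.
\item[(b)] It is a swap $(z,z')$ of a man $c\ne a,b$. At $P$, he gets $z$ whatever $b$ reports, and gets $z$ or $z'$ whatever $a$ reports. Moreover, $b$ can take $z'$, with the same outcome at $P$ and $P'$. The same holds with $(P,a,z)$ and $(P',b,z')$ interchanged.
\end{itemize}
\end{lemma}

\begin{proof}
The agent $k$ who swaps is not $a$ or $b$. Man $a$ is full at $P$ and loses the option $w$, and $b$ is in the same position under the reverse swap. Apply Lemma \ref{l:loss} to both. If $k$ is a man, we get (b): when $b$ takes $z'$ at $P'$, man $k$ gets $z$, so reversing the swap has no effect. If $k$ is a woman, her swap involves both $a$ and $b$. For $k=w$ this gives the first two sentences of (a) in the same way. For $k\ne w$, call the pivot \emph{exceptional}. The swap is then $(b,a)$, we have $O_b(P)=\{k\}$, and $k$ gets $a$ or $b$ at $P$ whatever $a$ reports.

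Suppose $k$ is a woman and a swap by $l\ne k$ is also a pivot at $P$, from $a$ to $b'$. We rule out three cases.

\emph{Case 1: $l$ is a woman.} If $b=b'$, the two pivots give incompatible descriptions of $O_b(P)$. If $b\ne b'$, the winner after both swaps differs from one of them, say from $b$. Then $l$'s swap is a pivot from $b$, although it involves only $a$ and $b'$.

\emph{Case 2: $k=w$ and $l$ is a man who swaps $(z,z')$.} Since $z\in O_b(P)\setminus O_{b'}(P)$, we have $b\ne b'$. Also $l\ne b$, since $b$ gets $w$ when $a$ takes $z$. Let $Q,Q'$ be $P,P'$ after $l$'s swap. The winner at both is $b'$, so $P'\to Q'$ is a pivot from $b$. At $Q$, man $a$ can take $z$ with the same outcome as at $P$, in which $b$ gets $w$. At $Q'$, and hence at $Q$, man $b$ can likewise take $z$ and leave $w$ to $a$. So $w\in X\cap Y$ in the marginal of $(a,b)$ at $Q$. Both men top $w$ and miss her, contrary to Lemma \ref{l:two}.

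\emph{Case 3: $k$'s pivot is exceptional and $l$ is a man whose swap involves $k$.} Then $l$ gets $k$ at $P$ for some report of $a$, so $l=b$. But $b$ has only one option.

A swap that is a pivot at neither $P$ nor $P'$ leaves $k$'s pivot intact. Cases 1 and 2 therefore complete (a). If the pivot is exceptional, Cases 1 and 3 allow us to assume that all other women top $b$, that $b$ ranks $k$ last, and that all men $m\ne a,b$ rank $k$ second. If $k$ lifts such an $m$ just above $b$ at $P$, an exchange of partners between $b$ and $m$ dominates $f(P)$. So $m\in O_k(P)$. Both $k$ and $a$ are then full at $P$, and $f$ is royal, a contradiction.
\end{proof}

If there is a pivot of kind (a), call $w$ \textbf{contested} by $a$ and $b$.

\begin{lemma}\label{l:contest}
Let $w$ be contested by $a$ and $b$. If both top $w$, she gets the one she prefers. If exactly one tops $w$, both get their first choices.
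\end{lemma}

\begin{proof}
Throughout $C_w$ we have $a,b\in O_w$. Suppose a third man $m$ is an option at some profile in $C_w$. Then her swaps $(a,m)$ and $(b,m)$ of the top two places are pivots there, and hence throughout $C_w$. When she tops $m$, both $a$ and $b$ can thus take any $z\ne w$. This is impossible if both report $w,z$. So $O_w=\{a,b\}$, and each swap $(a,b)$ of hers is a pivot. By Lemma \ref{l:pivot}(a), if $b$ takes $z\ne w$, then $a$ gets $w$ even when she ranks $b$ just above $a$. The same holds with $a$ and $b$ reversed. Monotonicity extends the conclusions to all reports of $w$ and of the other men.
\end{proof}

\subsection{Owners and brokers}

In this subsection $w$ is not contested. The winner then does not depend on the women's reports, so a pivot stays a pivot when those reports change. Lemmas \ref{l:second} and \ref{l:broker} are two-sided counterparts of steps in \citet{PU}.

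\begin{lemma}\label{l:skip}
Let a swap $(z,z')$ of $c$ be a pivot $P\to P'$ from $a$ to $b$. If $c$ ranks $u\ne w$ above $z$ at $P$, then $u\notin O_b(P)$ and $u\notin O_a(P')$.
\end{lemma}

\begin{proof}
If $u\in O_b(P)$, the report $b:w,z,u$ yields $bu$ and $cz$. Let woman $z$ lift $b$ to the top and woman $u$ lift $c$ to the top. Since $c$ keeps $z$, the outcome does not change, but it is now dominated. The other claim is symmetric.
\end{proof}

\begin{lemma}\label{l:second}
For each $u\ne w$ the winner is constant on $C_{wu}$. We denote him by $\pi_w(u)$.
\end{lemma}

\begin{proof}
Suppose a swap $(z,z')$ of $c$ is a pivot $P\to P'$ within $C_{wu}$, with new winner $b$. It remains so if $b$ reports $w,u,z'$, and we call the old winner $a$. Let women $w$ and $u$ top $c$, and let $z'$ top $a$. By Lemmas \ref{l:pivot} and \ref{l:skip}, $\mu=f(P)$ contains $aw$, $bz'$ and $cz$. Put $h=\mu(u)$ and let woman $z$ lift $h$ to the top. This does not change $\mu$.

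Let $Q,Q'$ be $P,P'$ with $h:w,z,u$. At $Q$ the matching $\mu$ is dominated, so $h$ gets $z$. Then $c$'s swap has no effect, and we write $\rho=f(Q)=f(Q')$. The winner in $\rho$ is not $b$. Otherwise $h$'s swap from $w,u,z$ to $w,z,u$ would be a pivot from $a$ to $b$. Before that swap $b$ could take $z$ while $h$ keeps $u$, so $z\in O_b(P)$, contrary to Lemma \ref{l:pivot}(b).

In the marginal of $(b,h)$ at $P'$, man $b$ thus misses $w\in X$ at $Q'$. Hence $O_h(P')=Y$. When $b$ takes $z'$ at $P'$ the outcome is $\mu$, so $u\in Y$. Therefore $h$ gets $u$ at both $P$ and $P'$, and we may assume he reports $w,u,z$ there. Now $P'\to Q'$ is a pivot from $b$, so $u\in O_b(Q')$ and $bu\in\rho$. If the winner in $\rho$ were not $a$, the pivot $P\to Q$ would give $au\in\rho$ as well. Hence $\rho$ contains $aw$ and $bu$.

Let $R,R'$ be $P,P'$ after $b$ swaps $(w,u)$. Then $f(R)=\mu$. At $R'$ man $b$ gets $u$, since he is full. So $h$'s swap $(u,z)$ has no effect there, and $f(R')=\rho$. It follows that $cz'\in\rho$. If $a$ reports $z',w$ at $R'$, an exchange between $a$ and $c$ dominates $\rho$. Thus $z'\in O_a(R')$.

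On the other hand, $a$ is full at $R$ by Lemmas \ref{l:skip} and \ref{l:two}. He cannot get $u$ at $P'$, and so cannot get her at $R'$. Hence $c$'s swap $R\to R'$ costs him an option. By Lemma \ref{l:loss}, $c$ gets $z'$ at $R'$ whatever $a$ reports, a contradiction.
\end{proof}

\begin{lemma}\label{l:broker}
If $\pi_w$ is constant, its value owns $w$. Otherwise there is a man $c$, the \textbf{broker} of $w$, with the following property. Whenever $z$ is his favorite woman other than $w$ and $\pi_w(z)$ tops $w$, man $c$ gets $z$ and $\pi_w(z)$ gets $w$.
\end{lemma}

\begin{proof}
Let $\pi_w\equiv a$. By monotonicity it suffices to show that $a$ wins throughout $C_w$. If not, there is a pivot to $a$, by a swap $(z,z')$ at some $P$ with $z\notin O_a(P)$. Starting at $P$, first let $a$ lift $z$ to second place, which has no effect. Then let the other men do so, one swap at a time. Man $a$ never holds $z$ along the way, since any swap that matters gives $z$ to the man making it. At the end $a$ wins, so some swap $(\alpha,z)$ is a pivot to $a$. Just before it, $z$ is an option for $a$ and he does not win, so he holds $z$. This is a contradiction.

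Now let $a=\pi_w(z)\ne b=\pi_w(z')$. Take $P\in C_{wzz'}$ and let $c$ hold $z$. If all men swap $(z,z')$, the winner becomes $b$. Let $c$ go last, so that only his swap matters. The others can then undo theirs without effect. So $c$'s swap at $P$ is itself a pivot. By Lemma \ref{l:pivot}(b), it changes $\{aw,bz',cz\}$ to $\{az,bw,cz'\}$.

The holder $c$ is the same throughout $C_{wzz'}$. Suppose a swap by $k$ within this set changed the holder to $d$. After $d$ swaps $(z,z')$, the swap by $k$ is a pivot from $a$ to $b$, before which $b$ holds $z'$. Then $k$ is a man who ranks $z'$ above the swapped pair, contrary to Lemma \ref{l:skip}.

Take any profile in $C_{wz}$ and let $b$ and $c$ put $z'$ third. By monotonicity from $C_{wzz'}$, the swap of $c$ still changes $\{aw,bz',cz\}$ to $\{az,bw,cz'\}$. So $c$ gets $z$ whatever $b$ reports. Hence $c$ gets $z$ throughout $C_{wz}$, and symmetrically he gets $z'$ throughout $C_{wz'}$. This applies to every pair with $\pi_w(z)\ne\pi_w(z')$, so one man $c$ serves for all $z$. Monotonicity finishes the proof.
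\end{proof}

\subsection{The first regime}

\begin{lemma}\label{l:first}
There is a trading regime or a braid of the men such that $f(P)$ contains every move available at $P$. Ownership in this regime coincides with ownership in $f$.
\end{lemma}

\begin{proof}
Each woman is exactly one of owned, contested and brokered. No woman owns a man, since he would not be full when all men top her and she tops him.

\emph{The pattern of rights.} Let $w$ be contested by $a$ and $b$. By Lemma \ref{l:contest}, these two can jointly obtain any other woman. So no third man owns or contests anyone.

Let $w$ be brokered by $c$, let $a=\pi_w(z)$, and let $b=\pi_w(z')$ be any other value of $\pi_w$. Start in $C_{wzz'}$, with arbitrary reports for the women, and let $a$ swap $(w,z)$. This yields $az$ and $bw$. Since $z$ was not an option for $b$, Lemma \ref{l:two} shows that $a$ keeps $z$ when $b$ also swaps $(w,z)$. The other men can then make this swap without effect. We have reached a profile in $C_{zw}$ with the couples $az$ and $bw$, whatever the women report. So $z$ is not contested, and $\pi_z(w)=a$. Either $a$ owns $z$, or $b$ brokers $z$ and $\pi_w$ has range $\{a,b\}$. The rights therefore have one of the three forms of a trading regime, unless two women are brokered.

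Suppose $c$ brokers $w$ and $b$ brokers $z$. The ranges of $\pi_w$ and $\pi_z$ are then $\{a,b\}$ and $\{a,c\}$. The woman $z'$ is not owned, since her owner would be $b$ and would lie in both ranges. So $a$ brokers her, and $\pi_{z'}$ has range $\{b,c\}$. The owner or broker of a fourth woman would lie in all three ranges. Hence $n=3$.

\emph{Braids.} In this case, label the agents so that man $i$ brokers woman $i$. Lemma \ref{l:broker} gives the first two cases of the braid. If all men top woman $1$ and man $1$ leans forward, man $0$ wins. He can take woman $0$ instead, and Lemma \ref{l:pivot}(b) then gives $\tau_0$. Symmetry and monotonicity give the whole fourth case. Finally, let men $0,1,2$ report $012$, $120$, $210$. If man $1$ or man $2$ swaps his first two choices, the outcome is $\tau_0$. So the outcome is $\tau_0$ or the identity, and no swap by woman $0$ can change it. Whether the identity is chosen when all men top it does not depend on their lower rankings. By symmetry it depends on no woman's report, so efficiency gives the third case.

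\emph{Cycles.} In a trading regime, we use induction on the number $k$ of men in a cycle. For $k\le2$, ownership and Lemmas \ref{l:contest} and \ref{l:broker} cover every case but one: $a$ owns $x$ and tops $y$, while $b$ owns $y$ and tops $x$. Let $b$ report $x,y$ and let all men other than $a$ lift $x$ to the top. Then $a$ is full and gets $y$. Since $b$ owns $y$, he must get $x$. Monotonicity restores the original reports.

For $k\ge3$ we shorten the cycle; compare \citet{Ekici} for housing markets. Let $m_i$ own or broker $x_i$ and point to $x_{i+1}$, with indices modulo $k$. By monotonicity we may assume that $m_i$ reports $x_{i+1},x_{i+2}$, preceded by $x_i$ if he is the broker. A broker $m_i$ cannot get $x_i$, because the report $x_i,x_{i+2}$ closes a shorter cycle and gives him $x_{i+2}$. Suppose $m_j$ misses $x_{j+1}$. The men other than $m_{j+1}$ can enforce the shorter cycle in which $m_j$ points to $x_{j+2}$, and none of them loses by it. So it is part of the outcome. Then $m_{j+1}$ misses $x_{j+2}$, and the same argument gives $x_{j+1}$ to $m_j$, a contradiction.
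\end{proof}

\section{The proof of Theorem \ref{t:tri}}\label{a:tri}

Given a matching $\mu$, the \textbf{arc} $i\to j$ records that $i$ prefers $j$ to $\mu(i)$. By monotonicity, whether $\mu$ is chosen depends only on the set of arcs. A set of arcs \textbf{blocks} $\mu$ if $\mu$ is not chosen with that set. Supersets of blocking sets block. Arcs among a set $K\subseteq\mu$ of couples block in $f$ if and only if they block in $f^{\mu\setminus K}$.

We call $f^{\mu\setminus K}$ a \textbf{square} if $|K|=2$ and a \textbf{triple} if $|K|=3$. A square is a vote on whether its two couples exchange partners. An agent \textbf{dictates} it if his or her vote always decides. A couple $e$ \textbf{dominates} $e'$ at $\mu$, written $e\succ e'$, if the votes of the members of $e'$ never matter in their square. This relation is asymmetric.

\subsection{The case of three couples}

Let the men be $a,b,c$ and the women $1,2,3$. We write $xyz$ for the matching $\{ax,by,cz\}$.

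\begin{lemma}\label{l:exists}
Some agent is full at some profile.
\end{lemma}

\begin{proof}
Suppose not. Then a non-blocking set of arcs can always be enlarged, without blocking, to contain an arc from any given agent. Say that a couple can \emph{leave} another if its two members can force the exchange in their square.

We claim that if $b2$ can leave $c3$ at $123$, then $a1\succ b2$. Otherwise some $A\subseteq\{a\to2,1\to b\}$ does not block, while $A\cup\{b\to1,2\to a\}$ does. The set $\{b\to3,2\to c\}$ also blocks. Enlarge $A$ by an arc from $b$ and an arc from $2$. Up to exchanging the sides, these arcs are $b\to3$ and $2\to a$. Take a profile with exactly these arcs, in which $a$ ranks $3$ last and
\[
b:3,2,1,\qquad c:3,1,2,\qquad 2:a,b,c,\qquad 3:c,b,a.
\]
If $b$ swaps $(2,1)$ he gets $1$, and if woman $2$ swaps $(b,c)$ she gets $c$. In the marginal of $(b,2)$, man $b$ misses his favorite element of $X$ either before or after her swap. As she is never full, $a\notin Y$. So $b$'s swap leads to $312$. There the arc $1\to a$ would make $132$ a Pareto improvement, and the arc $1\to c$ would make $231$ one. Woman $1$ can thus have no arc, a contradiction.

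A couple can leave any couple it dominates. Applying the claim repeatedly, we see that if $e$ can leave $e'$, then $e\succ e'\succ e''\succ e$, where $e''$ is the third couple. Some couple can leave another at some matching. Otherwise, any two agents who prefer each other to their partners would win the vote in their square, and $f$ would always be stable. But with three men and three women no stable mechanism is strategy-proof \citep[Theorem 3]{Roth}. So assume $a1\succ b2\succ c3\succ a1$ at $123$.

In each of these squares, some member of the dominating couple can force the exchange alone. If, say, it needed both $a$ and $1$, then at $213$ the couple $a2$ could leave $b1$. It would then dominate $b1$, although woman $1$ matters.

Choose one such member in each couple, and suppose at least two are men, say $a$ and $b$. Let each chosen agent rank the new partner first and the old partner second. Let the others top their partners in $123$, and let each woman rank her partner in $231$ last. If a chosen agent misses his or her first choice, that agent's arc can be removed without effect. The next chosen agent in the cycle then gets his or her first choice: doing so breaks up the third couple, so the third agent's swap has no effect. Hence at least two of the three get their first choices, and the outcome is $231$. The men can therefore force $231$ whatever the women report. If two women could also be chosen, the women could likewise force $312$, which is impossible. So, up to symmetry, $a$ dictates the square of $a1,b2$ and $b$ dictates that of $b2,c3$.

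Now $a2$ can leave $b1$ at $213$, so $b1\succ c3$ there. Also $b3$ can leave $c2$ at $132$, so $c2\succ a1$ there. Consider
\[
a:2,1,3,\quad b:2,3,1,\quad c:3,2,1,\quad 1:a,c,b,\quad 2:b,c,a,\quad 3:c,a,b.
\]
The only arc at $123$ is $a\to2$, so $a$ gets $2$. Since $b1\succ c3$, the outcome is $231$. But $c$ and $2$ both prefer $132$, contrary to $c2\succ a1$.
\end{proof}

\begin{lemma}\label{l:three}
If $f$ is not royal and some man is full at some profile, then $f$ is led by men.
\end{lemma}

\begin{proof}
\textbf{Case 1: some woman's swap changes whether some man is full.} Say $a$ is full at $P$ but not at $P'$, which differs by a swap of woman $1$. By Lemma \ref{l:loss} the swap involves $a$ and another man, say $b$. When $a$ takes $2$ or $3$ at $P$, the outcome is $213$ or $312$. In the marginal of $(a,1)$ we have $c\notin Y$, since otherwise Lemmas \ref{l:two} and \ref{l:royal} make $f$ royal. So we may assume that woman $1$ tops $c$.

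Let $c$ lift $1$ to the top, and let women $2$ and $3$ lift $b$ to the top, one swap $(\alpha,\beta)$ at a time. We check that each swap preserves the situation. The agent $l$ who swaps has two different partners in $213$ and $312$, and neither is $\beta$. By Lemma \ref{l:loss}, $a$ stays full at $P$. Suppose he became full at $P'$. Then $l$ gets $\alpha$ or $\beta$ there whatever $a$ reports, so $\alpha=a$ if $l$ is a woman. Let $a$ take $\alpha$ if $l=c$, and otherwise the woman in $\{2,3\}\setminus\{l\}$. Then $l$ gets $\beta$, so woman $1$ gets $c$. The same outcome therefore occurs at $P$ after $l$'s swap. But there $l$ did not hold $\alpha$, so the outcome is still $213$ or $312$, a contradiction.

After these lifts, $213$ and $312$ are efficient only if $b$ tops $1$. We never changed $b$'s report, so we have shown the following general fact.
\begin{quote}
$(*)$ A woman's swap can change whether a man is full only if another man tops her.
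\end{quote}
Now $b$ and $c$ top $1$, so we may choose the reports of $2$ and $3$ freely. Say $b:1,3,2$. Let $2:a,b,c$ and let $3$ top $b$. Write $P_a$ and $P_b$ for the profiles with $1:c,a,b$ and $1:c,b,a$.

If $a$ were full at $P_b$ only, his only option at $P_a$ would be $1$. Then $b$'s swap $(1,3)$ would have no effect at $P_a$. But when $a$ tops $2$, that swap makes $231$ unanimous. So $a$ is full at $P_a$, and his options at $P_b$ are $2$ and $3$.

Let $a:1,2,3$, so that $f(P_b)=213$, and let $b$ swap $(1,3)$. At $P_a$, man $a$ keeps $1$. At $P_b$ the matching $213$ becomes dominated, so $b$ gets $3$. Woman $1$'s swap now has no effect, so $a$ gets $1$ there too. Similarly, at $P_b$, if $a$ takes $3$ and $b$ reports $2,1$, then $312$ is dominated and $b$ gets $2$. The marginal of $(a,b)$ at $P_b$ thus has $1\in X$ and $Y=W$. By Lemma \ref{l:two}, we have reports in $C_1$ for which
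\begin{quote}
$(\dagger)$ $a$ is full at $P_a$ and $b$ is full at $P_b$.
\end{quote}
Under $(\dagger)$, Lemma \ref{l:loss} shows that at both profiles each of $a,b$ can take $2$ or $3$ and leave $1$ to the other.

Property $(\dagger)$ survives every swap within $C_1$ by an agent other than $1$. For women this is $(*)$. For $a$ and $b$ it follows from Lemma \ref{l:loss}, since each gets $1$ at some report of the other. For a swap $(x,y)$ of $c$, we may therefore assume that $a$ and $b$ report $1,x$ and that $y$ ranks $c$ last. The outcome at $P_a$ is $\{a1,bx,cy\}$ before and after the swap. It is dominated if $a$ reports $y,1$, so $y$ remains an option for $a$. By Lemma \ref{l:loss}, $a$ loses no option. The same holds for $b$ at $P_b$.

It follows that none of $123$, $132$, $213$, $312$ is blocked by all the arcs of $c,1,2,3$ together. So $X=Y=W$ in every marginal of $(a,b)$. When all men top the same woman, one of $a,b$ misses her. The other is then full, and so is the winner.

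\textbf{Case 2: whether a man is full never depends on the women.} Suppose $a$ stops being full when $b$ swaps $(x,y)$, and let $w$ be the third woman. We claim that one of the following holds.
\begin{itemize}
\item[(i)] After the swap $b$ tops $y$, and he is full when $a$ tops $y$.
\item[(ii)] Man $c$ tops $w$, and he is full when $a$ tops $w$ and $b$ reports $w,y$.
\end{itemize}
After the swap $b$ gets $y$ whatever $a$ reports. If $w\in Y$ in the marginal of $(a,b)$, Lemma \ref{l:two} gives (i). Otherwise we may move $w$ to the top of $b$'s reports, and then choose $w:b,a,c$ and $y:c,a,b$, with $x$ topping $c$. After the swap $a$ cannot get $w$, since the report $a:y,w$ would give an inefficient outcome. So the outcome is $\{ax,by,cw\}$. When $a$ tops $w$, this outcome is dominated if $c$ prefers $x$ or $y$ to $w$. Hence $c$ tops $w$ and is full, which is (ii).

Call a profile in $C_w$ \emph{good} if its winner is full. By (ii), every swap within $C_w$ takes a good profile to a good profile. Next suppose that $a$ is full at some profile at which $c$ tops $w$. Let $b$ lift $w$ to the top. Either $a$ stays full, or one of these swaps falls under (i), because $c$'s first choice is in the swapped pair. Both possibilities give a good profile in $C_w$, so all of $C_w$ is good. Finally, let all men report $w,x,y$. The man who gets $y$ can swap $(w,x)$ while the winner stays full, by Lemma \ref{l:loss}. By the previous step all of $C_x$ is good, for each $x$.
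\end{proof}

Lemmas \ref{l:exists} and \ref{l:three} prove Theorem \ref{t:tri} for $n=3$.

\subsection{Squares within a triple}

Call a square \textbf{male} if its two men prevail whenever they agree, and define \textbf{female} likewise. Call it \textbf{royal} if one of its outcomes is chosen exactly when a given man and a given woman both vote for it. The three kinds are mutually exclusive. A \textbf{dictator} is an agent who owns the whole other side.

\begin{lemma}\label{l:triple}
Let $g$ be a triple that is led by men.
\begin{itemize}
\item[(a)] If the square $g^{\{mx\}}$ is not male, then $m$ owns $x$ and another woman. If it is female, then $m$ is a dictator.
\item[(b)] At each matching one of two things holds. Either one man dictates both squares containing his couple. Or at least two couples are undominated, squares between undominated couples are male, and any dominated couple has a square dictated by the man of an undominated one.
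\end{itemize}
\end{lemma}

\begin{proof}
We read the squares from Lemmas \ref{l:contest} and \ref{l:first}. The claims are clear if there is a dictator. With three owners or a braid, each square has a default that is overturned exactly when both men wish it, and the claims follow. Otherwise two men $a,b$ are the owners or rivals. Let $c$ be the third man. Up to interchanging $a$ and $b$, the squares are as follows.
\begin{itemize}
\item Delete $c$ and any woman. The square is male, and a man dictates it exactly when he owns both its women in $g$.
\item Delete $b$ and a woman he does not own. If she is brokered, the square is male and both men matter. Otherwise $a$ dictates it.
\item Delete $b$ and a woman he owns. Then $a$ can force a match with any remaining woman whom $b$ does not own, and there is at least one. So the square is not female, and $a$ dictates it unless $b$ owns one of its women.
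\end{itemize}
This gives (a). For (b), fix $\mu$. If one man owns both $\mu(a)$ and $\mu(b)$, he dictates both his squares. Otherwise $a$ and $b$ matter in both their squares, so their couples are undominated. Man $a$ dictates against $c$ unless $\mu(b)$ is brokered or $b$ owns both $\mu(b)$ and $\mu(c)$. The same holds with $a$ and $b$ interchanged. There is at most one brokered woman, and if there is one then each owner owns a single woman. So at least one of $a,b$ dictates against $c$.
\end{proof}

In a royal triple, if the royals are married, their couple dominates both others through royal squares. If they are apart, the square between their couples is royal, and each royal dictates the square with the third couple. Together with Lemma \ref{l:triple}, this gives three facts about every triple.
\begin{itemize}
\item[(T1)] Dominance is transitive. If one couple dominates both others, its two squares are dictated by its man, dictated by its woman, or royal, according as the triple is led by men, led by women, or royal.
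\item[(T2)] The square between two undominated couples is male, female, or royal, in the same three cases.
\item[(T3)] If the man of $e$ dictates the square of $e,e'$ and the third couple does not dominate $e'$, then the triple is led by men.
\end{itemize}

\subsection{The case of $n\ge4$ couples}

Assume that $f$ is not royal. A \textbf{head} of $\mu$ is a couple that no couple of $\mu$ dominates. By (T1), heads exist and every other couple is dominated by a head. Call $\mu$ \textbf{male} if all squares between heads are male and every other couple has a square dictated by the man of a head. Define \textbf{female} matchings likewise.

\begin{lemma}\label{l:type}
Every matching is male or female.
\end{lemma}

\begin{proof}
If $\mu$ has a single head, (T1) shows that its squares are all dictated by its man, all dictated by its woman, or all royal. If $\mu$ has several heads and no square between heads is royal, (T2) shows that these squares are all male or all female. Say they are male. Any other couple lies in a triple with a head that dominates it and a second head, and Lemma \ref{l:triple}(b) applies.

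Two cases remain. In the first, all squares of the single head $aw$ are royal. In the second, a square between two heads is royal and is decided by $a$ and $w$. By (T2), $a$ and $w$ then dictate their squares with every other couple. In either case, consider the marginal of $(a,w)$ in which all others top their partners in $\mu$. For each $j\ne\mu(a)$, the arc $a\to j$ belongs to a minimal blocking set of arcs of $a$ and $w$. With that set, $a$ gets $j$. So $X=W$, and likewise $Y=M$. A royal square also shows that each of $a,w$ sometimes misses his or her first choice. By Lemma \ref{l:royal}, $f$ is royal, a contradiction.
\end{proof}

\begin{lemma}\label{l:male}
Let $\mu$ be male.
\begin{itemize}
\item[(a)] Any two couples lie in a triple that is led by men and contains a head.
\item[(b)] No head belongs to a female square.
\item[(c)] If a triple is led by women, the man of some couple outside it dictates his squares with all three of its couples.
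\end{itemize}
\end{lemma}

\begin{proof}
(a) If one of the couples is a head, use (T1) when it is the only head. When there are several heads, complete to a triple with two heads and use (T2). If neither couple is a head, name them $e',e''$ so that $e''$ does not dominate $e'$. Add a head whose man dictates against $e'$ and use (T3).

(b) By (a), a female square lies in a triple led by men. By Lemma \ref{l:triple}(a), both its couples are dominated.

(c) By Lemma \ref{l:triple}(b), the triple has a couple $t$ that is undominated within it and whose two squares are female. By (b), $t$ is not a head. So the man of a head $h$ outside the triple dictates against $t$. For each other couple $s$ of the triple, $\{h,t,s\}$ is led by men, by (T3). Since the square of $t,s$ is female, the man of $h$ is its dictator.
\end{proof}

\begin{lemma}\label{l:same}
All matchings are male, or all are female.
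\end{lemma}

\begin{proof}
Otherwise a male $\mu$ and a female $\mu'$ differ by one exchange, say $a1,b2$ against $a2,b1$. By Lemma \ref{l:male}(a), some triple $\{a2,b1,h'\}$ is led by women and contains a head of $\mu'$. This head has a female square in the triple, by Lemma \ref{l:triple}(b). By Lemma \ref{l:male}(c), there is a couple $h$ whose man dictates against $a1$, $b2$ and $h'$ at $\mu$. Write $h=mw$ and $h'=m'w'$, and let $g$ be the submechanism on these four couples.

The mechanism $g$ is not royal, since a queen matters in every square that contains her. In $g$ the matching $\mu$ is male, and $\mu'$ is female by Lemmas \ref{l:type} and \ref{l:male}(b). The triple $g^{\{h\}}$ is led by women, so Lemma \ref{l:male}(a) shows that $g^{\{h'\}}$ is led by men. By Lemma \ref{l:male}(c), $w'$ dictates against $a2$, $b1$ and $h$ at $\mu'$.

In $g^{\{h\}}$, the square of $a1,h'$ is female. Otherwise woman $2$ would own two men there, by Lemma \ref{l:triple}(a), and $w'$ could not dictate the square of $a2,h'$. Likewise the square of $b2,h'$ is female. By (T1) and Lemma \ref{l:triple}(a), $m$ is therefore a dictator in $g^{\{a1\}}$ and $g^{\{b2\}}$. Symmetrically, $w'$ is a dictator in $g^{\{a2\}}$ and $g^{\{b1\}}$.

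Now consider the triple $g^{\{m'w\}}$. At $\{mw',a1,b2\}$, man $m$ dictates both his squares. At $\{mw',a2,b1\}$, woman $w'$ dictates both of hers. By (T1) this triple is led by both sides, a contradiction.
\end{proof}

Say all matchings are male. Let $P\in C_w$, let $\mu=f(P)$ and $a=\mu(w)$, and take $z\ne w$. By Lemma \ref{l:male}(a), the couples of $w$ and $z$ lie in a triple led by men. The arcs from its other two men to $w$ do not block $\mu$, because they are present at $P$. Since the winner in that triple is full, adding $a\to z$ blocks $\mu$. So $a$ gets $z$ at $P$ by reporting $z,w$. Hence $f$ is led by men, which proves Theorem \ref{t:tri}. \qed

\section{Proof of Theorem \ref{t:main}}\label{a:main}

Sufficiency was shown in Appendix \ref{a:suff}. For necessity, assign a regime to each incomplete submatching $\nu$ as follows. If two couples remain, $f^\nu$ is a vote. If at least three remain, Theorem \ref{t:tri} and Lemma \ref{l:first} give a royal, trading or braid regime whose available moves are contained in the outcome of $f^\nu$. In each case, ownership in the regime coincides with ownership in $f^\nu$. By Lemma \ref{l:sub}, the algorithm returns $f(P)$.

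It remains to check the four conditions for a move $\sigma$ at $\nu$. Evaluate $f^\nu$ at the profiles that define $g=f^{\nu\cup\sigma}$. Then (C1) follows from the definition of ownership, (C2) from Lemma \ref{l:contest}, and (C4) from the execution of cycles.

For (C3), Lemma \ref{l:broker} shows that $g$ forms $aw$ and $cz$ whenever $a$ tops $w$ and $z$ is $c$'s favorite other woman. In particular, $c$ owns $z$ in $g^{\{aw\}}$. So it suffices to show that, in $g$, either $a$ owns $w$ or $c$ brokers $w$ in a trading regime. If two couples remain, the condition on $c$ is automatic, and $a$ owns $w$. Otherwise, since $a$ owns $z$ in $g$, the regime is royal with king $a$ or is trading by the men. In the royal case $a$ owns $w$, because otherwise the queen could prevent $aw$. In the trading case, $a$ wins and $c$ gets $z$ throughout $C_{wz}$. Hence $w$ is not contested, and she is owned by $a$ or brokered by $c$. \qed

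\end{document}
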